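\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\allowdisplaybreaks
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}
\title{Learning to Identify a Hidden Restless System:\\ Chernoff's Theorem under Partial Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how quickly a property of an unknown controlled process can be identified when the state of the process is hidden and keeps evolving. Special cases are finding the odd arm or the best arm among restless hidden Markov arms, and testing composite hypotheses about a partially observed Markov decision process (POMDP). Actions and observations take finitely many values. With no assumption on the state space, on mixing, on identifiability or on the shape of the hypotheses, we show that the least expected time from the worst initial state, at error probability $\epsilon$, is asymptotic to $\log(1/\epsilon)/R^*$. Here, $R^*$ is the regularisation of Chernoff's max-min relative entropy. One policy attains this at every instance. For a communicating finite POMDP whose alternatives can be approximated by strictly positive ones, we prove a strong converse from every initial state, and a dual formula that makes $R^*$ computable. For restless hidden Markov arms, an $n$-step problem gives $R^*$ to within $O(\log n/\sqrt n)$. Without the approximation property, no algorithm can compute $R^*$ to within any constant factor, even for two known ergodic hidden Markov chains watched through two sensors.
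\end{abstract}

\section{Introduction}
Consider a decision entity that interacts with an unknown system in discrete time. At each instant it chooses an action and receives an observation. The system has an internal state that the entity does not see. This state keeps evolving, and its evolution may depend on the actions. The system belongs to a known family, and each member of the family has one correct \emph{answer}. The entity must announce this answer with error probability at most $\epsilon$, after as few steps as it can. We seek the exact growth rate of the expected number of steps as $\epsilon\downarrow0$.

Our starting point is the work of Karthik and Sundaresan \cite{KS21learn}. There, the system is a bandit with restless Markov arms, the answer is the index of the one arm whose transition probability matrix (TPM) differs from the rest, and a sampled arm reveals its state exactly. Their bounds match under three conditions: a trembling hand that forces random exploration, a continuous selection of near-optimal sampling rules, and a uniform regularity of the TPMs. They point out that computing their constant is an unresolved issue. The companion paper \cite{KS21detect} singles out hidden Markov arms as an important open case. We solve the problem for arbitrary hidden dynamics, and we show that the optimal constant is computable for the standard models but not in general.

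\subsection{Hidden States and the Loss of the Lifted Decision Problem}
With noiseless observations, the delays and last observed states of the arms form a controlled Markov process on a countable set. This set is the same for all hypotheses, and log-likelihood ratios are additive along the process. Noise destroys this structure. Every alternative system now has its own filter, and there is a continuum of alternatives. Their filters may forget the past arbitrarily slowly, or not at all. We therefore work directly with words of actions and observations.

\subsection{Collecting Evidence without Identifying the System}
The classical policies estimate the system and then act as if the estimate were true. A hidden system may be impossible to estimate, and an action may change it irreversibly. The evidence collected for an answer, however, is always visible. Our policy plays short experiments, records the evidence each has produced per unit time, and favours the productive ones. The same visibility drives our duality theorem: an experiment that was started in the wrong hidden state can be seen to underperform, and can be restarted.

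\subsection{Prior Works on Sequential Identification}
For independent observations, the max-min formula is due to Chernoff \cite{Chernoff}. It was developed for bandits and composite hypotheses in \cite{GK,Deshmukh,Prabhu}. Observed Markov states have been treated for finitely many hypotheses \cite{NV}, rested arms \cite{Moulos,KS20}, Markov decision processes \cite{AlMarjani}, and a single uncontrolled chain \cite{Sethi}. For restless arms with observed states, see \cite{KS21detect,KS21learn} for the odd arm and \cite{KRT,KTMT} for the best arm. The matching bounds of \cite{KTMT} concern a one-parameter exponential family of TPMs and policies with bounded delays. For hidden Markov models, the sequential tests of \cite{Fuh,DY,DK} have no control. We know of no earlier determination of the optimal constant that allows control, hidden dynamics and general composite hypotheses together.

\subsection{Prior Works on Betting and on POMDPs}
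Our experiments are e-values, and their duality with relative entropy is that of \cite{Safe}. For independent and identically distributed (iid) data, regularised optimal rates were found by Ram and Ramdas \cite{RR}. Ramdas \cite{Ramdas} bounds the expected stopping time from below by repeating a test. Degenne and Serr\'e \cite{DS} obtain optimal rates in bandit identification by selecting among a list of block e-values, and \cite{SWJ} chooses among bets with a bandit algorithm. These are the closest works to Sections \ref{sec:lower} and \ref{sec:ach}, which carry such ideas over to systems with memory. Convex hypotheses that are stable under conditioning appear, for a fixed sample size, in \cite{BHLP}. The questions of Section \ref{sec:finite} concern the hidden state and do not arise for iid data.

The long-run average value of a POMDP can be approached from below \cite{CSZ}. It cannot be approximated in general \cite{MHC}, though it can for certain subclasses \cite{ACL}. Our negative result is a reduction from the gap problem of \cite{CL,MHC}. Our positive result uses a record-counting argument of the kind found in \cite{Pliss,KM}.

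\subsection{Contributions and Key Challenges}
\begin{enumerate}
\item For every family of systems, we find the optimal constant $1/R^*$ from the worst initial state, and one policy that attains it at all instances (Theorem \ref{thm:general}). The lower bound holds for each $\epsilon<1/2$, with no correction term.
\item For finite-state systems, under a density assumption on the alternatives, we prove a dual formula for $R^*$ (Theorem \ref{thm:finite}). It shows that $R^*$ is computable. For communicating systems, it also shows that knowing the initial state does not help to first order. The main difficulty is that the true filter need not be stable, and the entity may never regain the knowledge with which it started.
\item The assumption holds for the odd arm and the best arm problems with unknown restless hidden Markov arms, with or without a trembling hand. There we also bound the error of the $n$-step approximation.
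\item Without the assumption, $R^*$ is uncomputable (Theorem \ref{thm:undec}). Hence the regularisation in Theorem \ref{thm:general} cannot be replaced by any computable expression.
\end{enumerate}

\subsection{Organisation of the Paper}
Section \ref{sec:not} describes the model. Sections \ref{sec:lower} and \ref{sec:ach} give the general converse and the policy. Section \ref{sec:finite} treats finite-state systems. Section \ref{sec:main} collects the main results, and Section \ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{Notations and Preliminaries}\label{sec:not}
\subsection{Systems}
Let $\cA$ and $\cY$ be finite sets of actions and observations. A \emph{letter} is a pair $(a,y)$, and $W_n=(\cA\times\cY)^n$ is the set of words with $n$ letters. An \emph{environment} is a function $p$ from words to $[0,1]$ with
\[
p(\emptyset)=1,\qquad \sum_y p(w(a,y))=p(w)\quad\text{for all }w,a.
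\]
Thus $p(w)$ is the probability of the observations in $w$ when the actions in $w$ are applied. After a word $u$ with $p(u)>0$, the future is governed by the environment $p^u(w)\coloneqq p(uw)/p(u)$.

A \emph{system} is a non-empty convex set $\cP$ of environments, closed under pointwise limits, such that $p^u\in\cP$ whenever $p\in\cP$ and $p(u)>0$. Every controlled process with a hidden state, on any measurable state space, gives a system: take the laws generated by all initial distributions, and their limits. Adding the limits affects neither \eqref{eq:Pi} nor \eqref{eq:T} below.

A \emph{finite-state system} (a finite POMDP) is given by a kernel $M(y,x'|x,a)$. This is the probability of observing $y$ and moving to the state $x'$ when the action $a$ is applied in the state $x$. We write $p_x$ for the environment started at $x$, and $p_\mu=\sum_x\mu(x)p_x$. The system is the set of all $p_\mu$.

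\subsection{Policies}
An \emph{identification problem} is a family of systems $\{\cP_\theta:\theta\in\Theta\}$ with a non-constant answer map $h$ from $\Theta$ to a finite set $\cH$. The set $\Theta$ and the map $h$ are otherwise arbitrary. Let $\Alt(\theta)\coloneqq\{\lambda:h(\lambda)\ne h(\theta)\}$.

A \emph{policy} $\pi$ uses the past and a private random seed to choose the actions, a stopping time $\tau\geq1$, and a decision $\hat h$. Define
\begin{align}
\Pi(\epsilon)&\coloneqq\{\pi: P^\pi_p(\tau<\infty,\ \hat h\ne h(\theta))\le\epsilon\ \text{ for all }\theta\in\Theta,\ p\in\cP_\theta\},\label{eq:Pi}\\
T_\theta(\pi)&\coloneqq\sup_{p\in\cP_\theta}E_p^\pi[\tau].\label{eq:T}
\end{align}

\begin{remark}
In this generality, one cannot ask for optimality from each initial state. Suppose that the first action irrevocably selects one of two experiments, each of which is the better one for some $\theta$. Then no policy is optimal for all $\theta$ from that state. Section \ref{sec:finite} removes the supremum in \eqref{eq:T} for communicating systems. As for \eqref{eq:Pi}, in a finite-state system an error bound $\epsilon$ under a fixed initial law $\phi$ of full support implies the bound $\epsilon/\min_x\phi(x)$ under all initial laws. This change does not affect the growth rate.
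\end{remark}

\subsection{Designs and the Constant $R^*$}
A \emph{design} is a possibly randomised rule for choosing $n$ actions adaptively. We identify it with the function $\sigma$ on $W_n$ for which the word $w$ has probability $\sigma(w)p(w)$ in every environment $p$. The set $\Sigma_n$ of designs is the convex hull of the finitely many deterministic ones. Let
\[
D_\sigma(p\|q)\coloneqq\sum_{w\in W_n}\sigma(w)p(w)\log\frac{p(w)}{q(w)}
\]
be the relative entropy between the laws of the word under $p$ and $q$. It equals the relative entropy between the joint laws of the word and the seed, since the likelihood ratio is the same. Given $\theta$ and a non-empty set $F$ of systems, define
\begin{equation}\label{eq:R}
\varphi_\sigma(\lambda)\coloneqq\min_{p\in\cP_\theta,\,q\in\cP_\lambda}D_\sigma(p\|q),\qquad
D_n(\theta,F)\coloneqq\sup_{\sigma\in\Sigma_n}\ \inf_{\lambda\in F}\varphi_\sigma(\lambda),\qquad
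R^*(\theta,F)\coloneqq\sup_{n\ge1}\frac{D_n(\theta,F)}{n}.
\end{equation}
We omit $F$ when $F=\Alt(\theta)$, and we use $1/0=\infty$ and $1/\infty=0$. For memoryless systems, $D_n(\theta)=nD_1(\theta)$, and $R^*(\theta)$ is Chernoff's constant.

We use the chain rule, data processing, the Azuma--Hoeffding inequality, and the following standard facts.
\begin{itemize}
\item On a finite set, $D(P\|Q)=\sup_f\{E_Pf-E_Qe^f+1\}$. In general, $D(P\|Q)\ge E_Pf-\log E_Qe^f$ for bounded $f$.
\item For $\alpha\in[0,1]$,
\begin{equation}\label{eq:mix}
D((1-\alpha)P_1+\alpha P_2\,\|\,Q)\ge(1-\alpha)D(P_1\|Q)-\log2 .
\end{equation}
Indeed, the average of the two divergences exceeds the left side by the mutual information with a binary label.
\item (Ville) A non-negative supermartingale started at $1$ ever reaches $x$ with probability at most $1/x$.
\item (Sion \cite{Sion}) Let $X$ be compact and convex, and let $Y$ be convex. If a real function on $X\times Y$ is convex and continuous in $x$, and concave and continuous in $y$, then $\min_x\sup_y=\sup_y\min_x$.
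\end{itemize}

\section{Converse: Lower Bound}\label{sec:lower}
Let $d(\epsilon)\coloneqq(1-2\epsilon)\log\frac{1-\epsilon}{\epsilon}$, which is asymptotic to $\log(1/\epsilon)$.

\begin{prop}\label{prop:lower}
For all $\epsilon\in(0,1/2)$, $\pi\in\Pi(\epsilon)$ and $\theta\in\Theta$, we have $T_\theta(\pi)\ge d(\epsilon)/R^*(\theta)$.
\end{prop}
\begin{IEEEproof}
Assume that $T\coloneqq T_\theta(\pi)<\infty$, and put $v=\log\frac{1-\epsilon}{\epsilon}$. Run $\pi$ repeatedly with fresh seeds, each run starting when the previous one stops. Given the past, each run faces an environment in the same system. Let $\sigma\in\Sigma_n$ describe the first $n$ steps, and let $N\le n$ be the number of runs that meet these steps. Give a run the score $v$ if it stops with the answer $h(\theta)$, and $-v$ otherwise. Let $G$ be the total score of the $N$ runs, except that a run unfinished at time $n$ counts $-v$.

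Let $q\in\cP_\lambda$ with $\lambda\in\Alt(\theta)$. Each run multiplies $e^G$ by a factor whose conditional mean is at most $\epsilon e^v+(1-\epsilon)e^{-v}=1$. Hence $E_qe^G\le1$.

Let $p\in\cP_\theta$. Each run has conditional mean length at most $T$ and conditional mean score at least $d(\epsilon)$. The event $\{N\ge k\}$ is determined by the first $k-1$ runs. Hence $n\le T\,E_pN$ and $E_pG\ge d(\epsilon)E_pN-2v$.

It follows that $D_\sigma(p\|q)\ge n\,d(\epsilon)/T-2v$ for all such $p$ and $q$. Divide by $n$ and let $n\to\infty$.
\end{IEEEproof}

\begin{remark}\label{rem:pos}
We have $R^*(\theta)>0$ if and only if $\cP_\theta$ is disjoint from the closure of $\bigcup_{\lambda\in\Alt(\theta)}\cP_\lambda$. If the two compact sets are disjoint, then so are their restrictions to some $W_n$, and uniformly random actions give $D_n(\theta)>0$. If they share a point $p$, then $D_\sigma(p\|q)\to0$ as $q\to p$, for every $\sigma$.
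\end{remark}

\section{Achievability}\label{sec:ach}
\subsection{Bets and the Test Statistic}
A \emph{bet} on an answer $h$ consists of a length $n$, a design $\sigma\in\Sigma_n$ and a gain $f:W_n\to\mathbb R$ such that
\begin{equation}\label{eq:bet}
\sum_w\sigma(w)q(w)e^{f(w)}\le1\quad\text{for all }q\in\cP_\lambda\text{ with }h(\lambda)\ne h.
\end{equation}
Its \emph{rate} under $\theta$ is $\frac1n\min_{p\in\cP_\theta}\sum_w\sigma(w)p(w)f(w)$. It is \emph{rational} if $\sigma$ and $e^f$ take rational values.

\begin{lemma}\label{lem:bets}
We have $R^*(\theta)=\lim_n D_n(\theta)/n$. This number is also the supremum of the rates under $\theta$ of the rational bets on $h(\theta)$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:bets}.
\end{IEEEproof}

List the rational bets on all answers as $(h_j,n_j,\sigma_j,f_j)$, $j\ge1$, with $n_1=1$ and $f_1=0$. The \emph{size} of bet $j$ is $s_j\coloneqq\max\{j,n_j,\|f_j\|_\infty\}$. The policy works in rounds and plays one bet in each. When a round ends at time $t$, let $N_j(t)$ be the number of steps spent so far on bet $j$, and let $S_j(t)$ be its total gain. The test statistic for the answer $h$ is
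\[
Z_h(t)\coloneqq\sum_{j:\,h_j=h}S_j(t).
\]

\subsection{An Index Policy}
\noindent\textbf{Policy $\pi^\star(L)$}, for $L>1$. Start with $t=0$ and repeat the following steps.
\begin{enumerate}
\item Among the bets with $s_j\le(t+1)^{1/4}$, choose one that maximises the index
\[
\frac{S_j(t)+\sqrt t}{N_j(t)},
\]
which is read as $+\infty$ when $N_j(t)=0$.
\item Play $\sigma_j$ for $n_j$ steps with a fresh seed. If the word $w$ is seen, add $f_j(w)$ to $S_j$. Add $n_j$ to $N_j$ and to $t$.
\item If $Z_h(t)\ge\log(|\cH|L)$ for some $h$, stop and declare $h$.
\end{enumerate}
The sampling rule does not depend on $L$, and it forms no estimate of $\theta$ or of the state.

\subsection{Results on the Performance of the Policy}
\begin{prop}\label{prop:error}
We have $\pi^\star(1/\epsilon)\in\Pi(\epsilon)$.
\end{prop}
\begin{IEEEproof}
Let $p\in\cP_\theta$ and $h\ne h(\theta)$, and consider the version of the policy that never stops. Each round starts in an environment of $\cP_\theta$. By \eqref{eq:bet}, $e^{Z_h}$ is a supermartingale along the rounds. So
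\begin{equation}\label{eq:ville}
P_p\Big(\sup_tZ_h(t)\ge x\Big)\le e^{-x}.
\end{equation}
Take $x=\log(|\cH|/\epsilon)$ and sum over $h$.
\end{IEEEproof}

\begin{prop}\label{prop:upper}
For every $\theta$, $\ \limsup_{L\to\infty}T_\theta(\pi^\star(L))/\log L\le1/R^*(\theta)$.
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:upper}.
\end{IEEEproof}

\section{Finite-State Systems}\label{sec:finite}
Two questions remain. Formula \eqref{eq:R} approaches $R^*$ only from below, so it does not say when a given design is nearly optimal. Also, Proposition \ref{prop:lower} leaves open whether a favourable initial state allows faster identification. A dual formula answers both.

\subsection{A Density Assumption}
For a finite-state system $\theta$, let $\bar P(x,x')=|\cA|^{-1}\sum_{a,y}M(y,x'|x,a)$ be the TPM of the state under uniformly random actions. Call $\theta$ \emph{communicating} if $\bar P$ is irreducible. This places no condition on the observations or on the filter.

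Call a system $\lambda$ \emph{forgetful} if there is a constant $c_\lambda\geq1$ with
\[
q(w)\le c_\lambda\,q'(w)\quad\text{for all }q,q'\in\cP_\lambda\text{ and all words }w.
\]
A strictly positive kernel is forgetful, with $c_\lambda$ the reciprocal of its least entry.

\begin{assumption}\label{ass}
The system $\theta$ is finite-state. The members of $\Alt(\theta)$ are finite-state systems on a common state set. Some set $\cF\subset\Alt(\theta)$ of forgetful systems is dense in $\Alt(\theta)$, for the Euclidean distance between kernels.
\end{assumption}

The constants $c_\lambda$ need not be bounded, and $\theta$ need not be forgetful. The assumption holds, for instance, whenever $\Alt(\theta)$ is open in the space of all kernels.

\subsection{Duality and a Strong Converse}
For each forgetful $\lambda$, let $q_\lambda$ be its environment under the uniform initial law. Let $\bar p(w)\coloneqq\max_xp_x(w)$, the maximum being over the states of $\theta$. Call $w$ \emph{possible} if $\bar p(w)>0$. For a finitely supported probability distribution $\rho$ on forgetful alternatives and a possible word $w\ne\emptyset$, define
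\begin{equation}\label{eq:ell}
\ell_\rho(w)\coloneqq\sum_\lambda\rho(\lambda)\log\frac{c_\lambda\,\bar p(w)}{q_\lambda(w)}\in(-\infty,\infty],
\end{equation}
and put $\ell_\rho(\emptyset)=0$. With the convention $0\cdot\infty=0$, let
\[
V_n(\rho)\coloneqq\max_{x}\ \max_{\sigma\in\Sigma_n}\ \sum_{w\text{ possible}}\sigma(w)p_x(w)\ell_\rho(w),\qquad g(\rho)\coloneqq\inf_n\frac{V_n(\rho)}n .
\]
This is a finite dynamic programme. It uses the \emph{best} initial state, whereas $D_n$ uses the worst.

We have $\bar p(uv)\le\bar p(u)\bar p(v)$ and $q_\lambda(uv)\ge q_\lambda(u)q_\lambda(v)/c_\lambda$. Therefore
\begin{equation}\label{eq:sub}
\ell_\rho(uv)\le\ell_\rho(u)+\ell_\rho(v),
\end{equation}
and so $V_{kn}(\rho)\le kV_n(\rho)$. Also $D_n(\theta)\le V_n(\rho)$, because $\varphi_\sigma(\lambda)\le D_\sigma(p_x\|q_\lambda)$. By Lemma \ref{lem:bets},
\begin{equation}\label{eq:weak}
R^*(\theta)\le g(\rho).
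\end{equation}
The next result says that there is no gap.

\begin{prop}\label{prop:dual}
Let Assumption \ref{ass} hold, and let $\theta$ be communicating. Then $R^*(\theta)=\inf_\rho g(\rho)$, where $\rho$ ranges over the finitely supported distributions on $\cF$.
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:dual}.
\end{IEEEproof}

\begin{prop}\label{prop:strong}
Under the hypotheses of Proposition \ref{prop:dual}, for every $r>R^*(\theta)$,
\[
\lim_{\epsilon\downarrow0}\ \sup_{\pi\in\Pi(\epsilon)}\ \sup_{p\in\cP_\theta}P_p^\pi\Big(\tau\le\frac{\log(1/\epsilon)}r\Big)=0.
\]
\end{prop}
\begin{IEEEproof}
Choose $n$, $\rho$ and $r'$ with $V_n(\rho)/n<r'<r$. Then $\ell_\rho$ is bounded on the possible words of $W_n$. Let $t=kn$ with $k=\lceil\log(1/\epsilon)/(rn)\rceil$. Continue with arbitrary actions after $\tau$, and let $w\in W_t$ be the word seen.

By \eqref{eq:sub}, $\ell_\rho(w)$ is at most a sum of $k$ bounded terms, each with conditional mean at most $V_n(\rho)$. The Azuma--Hoeffding inequality gives $P_p^\pi(\ell_\rho(w)>r't)\to0$, uniformly in $p$ and $\pi$. If $\ell_\rho(w)\le r't$, then $p(w)\le e^{r't}q_\lambda(w)$ for some $\lambda$ in the support of $\rho$. Changing the measure to $q_\lambda$,
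\[
P_p^\pi\big(\tau\le t,\ \hat h=h(\theta),\ \ell_\rho(w)\le r't\big)\le|\mathrm{supp}\,\rho|\,e^{r't}\epsilon\longrightarrow0 .
\]
Finally, $P^\pi_p(\tau\le t,\ \hat h\ne h(\theta))\le\epsilon$.
\end{IEEEproof}

\begin{prop}\label{prop:comp}
Let Assumption \ref{ass} hold, with $\theta$ not necessarily communicating. Suppose that the kernel of $\theta$ is rational, and that $\Alt(\theta)$, $\cF$ and the map $\lambda\mapsto c_\lambda$ are semialgebraic over $\mathbb Q$. An algorithm computes $R^*(\theta)/(1+R^*(\theta))\in[0,1]$ to any desired accuracy from these data.
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:comp}.
\end{IEEEproof}

\subsection{Restless Hidden Markov Arms}
There are $K$ arms. Arm $j$ has an unknown ergodic TPM $P_j$ on a finite set $\mathcal S$, and an unknown emission matrix $O_j$ from $\mathcal S$ to a finite set $\mathcal O$. All arms move independently at every step. The intended arm $b$ is replaced by a uniformly random arm with a known probability $\eta\in[0,1]$. The entity sees the arm $k$ that was sampled and its symbol $o$:
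\[
M((k,o),x'|x,b)=\Big(\frac\eta K+(1-\eta)\mathbb I_{\{k=b\}}\Big)\,O_k(x'_k,o)\prod_{j=1}^KP_j(x_j,x_j').
\]
Every such system is communicating. We consider two problems.
\begin{itemize}
\item \emph{Odd arm.} Here $K\ge3$, and $\Theta$ consists of all configurations in which $K-1$ arms share a pair $(P,O)$ and the remaining arm has a different pair.
\item \emph{Best arm.} Here $K\geq2$, a non-constant reward function on $\mathcal O$ is given, and $\Theta$ consists of all configurations in which a unique arm has the largest stationary mean reward.
\end{itemize}

\begin{prop}\label{prop:arms}
In both problems, Assumption \ref{ass} holds at every $\theta$, and there is $C_\theta<\infty$ such that
\[
\frac{D_n(\theta)}n\le R^*(\theta)\le\frac{D_n(\theta)}n+C_\theta\frac{\log n}{\sqrt n}\qquad\text{for all }n\ge2.
\]
Suppose further that, for each arm, the stationary joint law of two consecutive symbols is a matrix of rank $|\mathcal S|$. In the odd arm problem, suppose also that this matrix is different for the odd arm. Then $R^*(\theta)>0$.
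\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:arms}.
\end{IEEEproof}

Assumption \ref{ass} also holds when the emission matrices are known, since positive TPMs alone make the system forgetful. This includes noiseless arms.

\section{Main Results}\label{sec:main}
\begin{thrm}[Arbitrary systems]\label{thm:general}
For every identification problem and every $\theta\in\Theta$,
\[
\lim_{\epsilon\downarrow0}\ \inf_{\pi\in\Pi(\epsilon)}\frac{T_\theta(\pi)}{\log(1/\epsilon)}
=\lim_{\epsilon\downarrow0}\frac{T_\theta(\pi^\star(1/\epsilon))}{\log(1/\epsilon)}=\frac1{R^*(\theta)},
\]
where
\[
R^*(\theta)=\lim_{n\to\infty}\frac1n\ \sup_{\sigma\in\Sigma_n}\ \inf_{\lambda\in\Alt(\theta)}\ \min_{p\in\cP_\theta,\,q\in\cP_\lambda}D_\sigma(p\|q).
\]
\end{thrm}
\begin{IEEEproof}
Combine Lemma \ref{lem:bets} with Propositions \ref{prop:lower}--\ref{prop:upper}.
\end{IEEEproof}

\begin{thrm}[Finite POMDPs]\label{thm:finite}
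Let Assumption \ref{ass} hold, and let $\theta$ be communicating. Then, for \emph{every} $p\in\cP_\theta$,
\[
\lim_{\epsilon\downarrow0}\ \inf_{\pi\in\Pi(\epsilon)}\frac{E_p^\pi[\tau]}{\log(1/\epsilon)}
=\lim_{\epsilon\downarrow0}\frac{E_p^{\pi^\star(1/\epsilon)}[\tau]}{\log(1/\epsilon)}=\frac1{R^*(\theta)},
\qquad
R^*(\theta)=\sup_n\frac{D_n(\theta)}n=\inf_{n,\rho}\frac{V_n(\rho)}n .
\]
For semialgebraic data as in Proposition \ref{prop:comp}, $R^*(\theta)$ is computable, whether or not $\theta$ is communicating. The hypotheses hold at every instance of the odd arm and the best arm problems with restless hidden Markov arms, for every $\eta\in[0,1]$.
\end{thrm}
\begin{IEEEproof}
Proposition \ref{prop:strong} gives $\liminf_{\epsilon\downarrow0}\inf_\pi E_p^\pi[\tau]/\log(1/\epsilon)\ge1/r$ for each $r>R^*(\theta)$. Theorem \ref{thm:general} gives the upper bound. The other claims are Propositions \ref{prop:dual}, \ref{prop:comp} and \ref{prop:arms}.
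\end{IEEEproof}

The last result shows that the density assumption cannot be dropped from the computability claim. A \emph{sensing system} is a finite-state system whose state is an ergodic Markov chain unaffected by the actions. An action only selects a sensor, which emits a symbol from the current state.

\begin{thrm}[Uncomputability]\label{thm:undec}
Fix $C\ge1$. Consider the problems with $\Theta=\{\theta,\lambda\}$, where $\theta$ and $\lambda$ are sensing systems with two sensors and rational kernels, $\lambda$ has five states, and $0<R^*(\theta)<\infty$. No algorithm outputs, for every such problem, a number in $[R^*(\theta)/C,\ CR^*(\theta)]$.
\end{thrm}
\begin{IEEEproof}
See Appendix \ref{app:undec}.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conc}
\begin{enumerate}
\item Forced exploration, bounded delays, continuous selections and consistent estimation are not needed for first-order optimality. The proof of Theorem \ref{thm:general} uses only that a system remains the same system after any history.
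\item The limit of a vanishing tremble was left open in \cite{KS21detect,KS21learn}. For the arms of Section \ref{sec:finite}, $R^*(\theta)$ is continuous at $\eta=0$. A steady hand can imitate a trembling one, which gives one inequality. For the other, a tremble changes the law of $n$ steps by at most $n\eta$ in total variation, uniformly over all systems. So a bet for $\eta=0$, with its gain slightly lowered, is a bet of nearly the same rate for small $\eta$.
\item In Theorem \ref{thm:undec}, evidence arrives only after a long investment whose outcome stays hidden. Against a forgetful alternative, evidence is additive up to a constant, and a poor start can be abandoned cheaply. This is the difference between the uncomputable and the computable cases.
\item Our results are first-order and use finite alphabets. The policy $\pi^\star$ enumerates bets and is not efficient, and the programmes $D_n$ and $V_n$ have size exponential in $n$. Efficient policies for structured models, and continuous observations, remain to be studied.
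\end{enumerate}

\appendices
\section{Proof of Lemma \ref{lem:bets}}\label{app:bets}
Let $R'\ge0$ be the supremum of the rates under $\theta$ of all bets on $h(\theta)$. Subtracting a small constant from the gain creates slack in \eqref{eq:bet}, uniformly in $q$. We may then perturb $\sigma$ and $e^f$ to rational values. So the rational bets have the same supremum.

Take a bet of length $n$ and rate $r$. Play it $\lfloor N/n\rfloor$ times, add the gains, and pad to length $N$. By stability under conditioning, this is a bet whose mean gain is at least $\lfloor N/n\rfloor nr$ under every $p\in\cP_\theta$. The variational inequality gives $D_N(\theta)\ge\lfloor N/n\rfloor nr$. Hence $\liminf_N D_N(\theta)/N\ge R'$.

It remains to show that $D_n(\theta)/n\le R'$ for each $n$. Fix $\sigma\in\Sigma_n$, a real number $d\le\inf_{\lambda\in\Alt(\theta)}\varphi_\sigma(\lambda)$, and $\delta>0$. Write $\sigma\cP=\{\sigma p:p\in\cP\}$. This is a compact convex set of distributions on $W_n$. Let $\mathcal K$ be the closure of $\{\sigma\cP_\lambda:\lambda\in\Alt(\theta)\}$ in the Hausdorff metric. Then $\mathcal K$ is compact, and its members are compact and convex.

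For fixed $P$, the map $Q\mapsto D(P\|Q)\in[0,\infty]$ is continuous. Hence $D(P\|Q)\ge d$ whenever $P\in\sigma\cP_\theta$ and $Q\in\mathcal Q\in\mathcal K$. By Sion's theorem, for each $\mathcal Q\in\mathcal K$ there is a real function $f$ with
\[
E_Pf-E_Qe^f+1\ge d-\delta\qquad\text{for all }P\in\sigma\cP_\theta,\ Q\in\mathcal Q.
\]
Subtract $\delta+\log\max_{Q\in\mathcal Q}E_Qe^f$ from $f$. Since $\log x\le x-1$, the new function satisfies
\[
E_Pf\ge d-2\delta\ \text{ on }\sigma\cP_\theta,\qquad E_Qe^f\le e^{-\delta}\ \text{ on }\mathcal Q.
\]
Thus $E_Qe^f\le1$ on every set in a neighbourhood of $\mathcal Q$. By compactness, there are finitely many such functions $f_1,\dots,f_J$, with the property that each $\lambda\in\Alt(\theta)$ has an index $j$ for which $E_Qe^{f_j}\le1$ on all of $\sigma\cP_\lambda$.

Now play $\sigma$ for $k$ blocks $w_1,\dots,w_k$, and take the gain
\[
\min_{j\le J}\ \sum_{i=1}^kf_j(w_i).
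\]
This is a bet, as one sees by bounding the minimum by the sum with the index assigned to $\lambda$. Under $p\in\cP_\theta$, each of the $J$ sums is at least $k(d-2\delta)$ plus a martingale with bounded increments. So the mean gain is at least $k(d-2\delta)-O(\sqrt k)$, uniformly in $p$. Letting $k\to\infty$ and then $\delta\downarrow0$ gives $R'\ge d/n$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:upper}}\label{app:upper}
Assume that $R^*(\theta)>0$, and fix $0<r'<r<R^*(\theta)$. By Lemma \ref{lem:bets}, some listed bet $j^*$ has rate larger than $r$ under $\theta$. Consider the version of the policy that never stops, under some $p\in\cP_\theta$. The constants below depend on neither $p$ nor $L$.

Let $\xi\coloneqq\sup_t(rN_{j^*}(t)-S_{j^*}(t))\geq0$. Each play of $j^*$ changes $rN_{j^*}-S_{j^*}$ by a bounded amount whose conditional mean is below a negative constant. By Hoeffding's lemma, $\exp(a(rN_{j^*}-S_{j^*}))$ is a supermartingale for some $a>0$. Thus $P_p(\xi\ge x)\le e^{-ax}$.

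Put $t_0\coloneqq\max\{\xi^2,s_{j^*}^4\}$. In a round that starts at a time $u\ge t_0$, bet $j^*$ is eligible and has index at least $r$. So the chosen bet $j$ satisfies
\begin{equation}\label{eq:chosen}
S_j(u)-rN_j(u)\ge-\sqrt u .
\end{equation}
Any round that starts at time $u$ changes $S_j-rN_j$ by at most $(1+r)(u+1)^{1/4}$ in absolute value.

Let a round end at time $t$. At most $t^{1/4}$ bets have been used by then. If bet $j$ was last chosen at a time $u\ge t_0$, then \eqref{eq:chosen} gives $S_j(t)-rN_j(t)\ge-\sqrt t-(1+r)t^{1/4}$. The other bets were played only in rounds that started before $t_0$, and there are at most $t_0+1$ such rounds. Since $\sum_jN_j(t)=t$,
\[
\sum_hZ_h(t)\ge rt-(2+r)t^{3/4}-(1+r)(t_0+1)^{5/4}.
\]
Hence $Z_{h(\theta)}(t)\ge r't-\zeta$ at the end of every round, where, for a suitable constant $C\geq0$,
\[
\zeta\coloneqq C+(1+r)(t_0+1)^{5/4}+\sum_{h\ne h(\theta)}\sup_tZ_h(t).
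\]
By \eqref{eq:ville} and the tail bound for $\xi$, the mean of $\zeta$ is bounded uniformly in $p$.

Let $v\coloneqq(\log(|\cH|L)+\zeta)/r'$. The policy $\pi^\star(L)$ stops no later than the first end of a round at or after time $v$. So $\tau\le v+(v+1)^{1/4}$. By Jensen's inequality,
\[
T_\theta(\pi^\star(L))\le\frac{\log L}{r'}+O\big((\log L)^{1/4}\big).
\]
Let $r'\uparrow R^*(\theta)$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:dual}}\label{app:dual}
We first reduce to finitely many forgetful alternatives. We then show that, against these, the rate available from the best initial state can be attained from every initial state.

\subsection{Reduction to Finitely Many Alternatives}
\begin{lemma}\label{lem:finite}
Under Assumption \ref{ass}, $R^*(\theta)=\inf\{R^*(\theta,F):F\subset\cF\text{ finite and non-empty}\}$.
\end{lemma}
\begin{IEEEproof}
The inequality ``$\le$'' is clear, so assume that $R^*\coloneqq R^*(\theta)<\infty$. Let $\Lambda$ be the closure of $\Alt(\theta)$ in the compact space of kernels. Each $\varphi_\sigma$ is non-negative and lower semicontinuous on $\Lambda$, being the minimum of a jointly lower semicontinuous function over a compact set of initial laws.

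Let $\mathcal V$ be the set of continuous functions $v$ on $\Lambda$ such that $v\le\varphi_\sigma/n$ for some $n$ and some $\sigma\in\Sigma_n$. If $\sigma''$ plays $\sigma$ and then $\sigma'$, the chain rule gives $\varphi_{\sigma''}\ge\varphi_\sigma+\varphi_{\sigma'}$. So $\mathcal V$ is closed under rational convex combinations, and its uniform closure is convex. Every $v$ in this closure has $\min_\Lambda v\le R^*$. By Sion's theorem, some probability measure $\nu$ on $\Lambda$ satisfies $\int v\,d\nu\le R^*$ for all $v\in\mathcal V$. Since $\varphi_\sigma$ is an increasing limit of non-negative continuous functions,
\begin{equation}\label{eq:nu}
\int\varphi_\sigma\,d\nu\le nR^*\qquad\text{for all }n\text{ and }\sigma\in\Sigma_n.
\end{equation}

Fix $\delta\in(0,1)$ and a sequence $\lambda_1,\lambda_2,\ldots$ in $\cF$ that is dense in $\Lambda$. The closed sets
\[
\Lambda_i\coloneqq\{\lambda\in\Lambda:M_{\lambda_i}\ge e^{-\delta}M_\lambda\text{ entrywise}\}
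\]
cover $\Lambda$, because every kernel close enough to $M_\lambda$ dominates $e^{-\delta}M_\lambda$. Choose $k$ with $\nu(\Lambda_1\cup\dots\cup\Lambda_k)\ge1-\delta$, and let $F=\{\lambda_1,\dots,\lambda_k\}$.

For $\lambda\in\Lambda_i$, starting $\lambda$ and $\lambda_i$ from the same law shows that $\varphi_\sigma(\lambda)\ge\varphi_\sigma(\lambda_i)-\delta n$. So \eqref{eq:nu} gives
\[
nR^*\ge(1-\delta)\Big(\min_{i\le k}\varphi_\sigma(\lambda_i)-\delta n\Big).
\]
Hence $R^*(\theta,F)\le R^*/(1-\delta)+\delta$.
\end{IEEEproof}

\subsection{From the Best Initial State to Every Initial State}
\begin{lemma}\label{lem:key}
Let $\theta$ be a communicating finite-state system. There is a constant $C$, depending only on $\theta$, with the following property. Let $F$ be a non-empty set of forgetful finite-state systems. Suppose that $B\ge1$ satisfies $\log(c_\lambda/q_\lambda(z))\le B$ for all $\lambda\in F$ and all possible letters $z$. Then, for all $n\ge3$,
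\[
g_*\coloneqq\inf_\rho g(\rho)\le\frac{D_n(\theta,F)}n+C\,\frac{B+\log n}{\sqrt n},
\]
where $\rho$ ranges over the finitely supported distributions on $F$.
\end{lemma}
\begin{IEEEproof}
Let $\theta$ have $m$ states, and let $\mu$ be the stationary law of $\bar P$. Put
\[
A=B+\log n,\qquad \delta=A/\sqrt n,\qquad k=\lceil\sqrt n\,\rceil,\qquad n_0=n-k\ge1.
\]
The constants $C_1,C_2$ below depend only on $\theta$. We have $\log c_\lambda\le B$, and \eqref{eq:sub} gives $\ell_\rho(w)\le B|w|$. In particular, $0\le g(\rho)\le B$, and every possible word has positive probability in every environment of every $\lambda\in F$.

Steps 1 and 2 show that, for each $\rho$, there is $\sigma\in\Sigma_{n_0}$ with
\begin{equation}\label{eq:scalar}
\sum_\lambda\rho(\lambda)D_\sigma(p_\mu\|q_\lambda)\ge n_0\,g(\rho)-C_1A\sqrt n .
\end{equation}
This is trivial if $g(\rho)\le\delta$ and $C_1\geq 1$. So assume that $\gamma\coloneqq g(\rho)-\delta>0$, and write $\ell=\ell_\rho$. Say that a word \emph{survives} if $\ell(u)>\gamma|u|$ for each of its non-empty prefixes $u$.

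\emph{Step 1: some start survives with probability at least $\delta/B$.}
Let $\beta$ be the largest probability that a word of length $n_0$ survives, over all initial states and designs. By linearity, it is attained by a state $x^*$ and a deterministic design $\sigma^*$.

For $N>n_0$, draw $w=z_1\cdots z_N$ from a state and a deterministic design that attain $V_N(\rho)\ge Ng(\rho)$. Put
\[
Y_t\coloneqq\ell(z_{t+1}\cdots z_N)-\gamma(N-t),\qquad0\le t\le N.
\]
Then $Y_N=0$ and $EY_0\ge\delta N$. Also $Y_t\le Y_{t+1}+B$, by \eqref{eq:sub}. Call $t<N$ a \emph{record} if $Y_t>Y_s$ for all $s>t$. As $t$ decreases, $\max_{s\ge t}Y_s$ increases only at records, and by at most $B$ at each. So there are at least $Y_0/B$ records.

If $t$ is a record and $s>t$, then \eqref{eq:sub} gives
\[
\ell(z_{t+1}\cdots z_s)\ge Y_t-Y_s+\gamma(s-t)>\gamma(s-t).
\]
Thus the $n_0$ letters after a record $t\le N-n_0$ form a surviving word. Given the first $t$ letters, these $n_0$ letters are drawn from a design and an environment in $\cP_\theta$. So each such $t$ is a record with probability at most $\beta$. Taking expectations, $\delta N/B\le\beta N+n_0$. Letting $N\to\infty$ gives $\beta\ge\delta/B$.

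\emph{Step 2: restart until a trial survives.}
By irreducibility, all entries of $m^{-1}\sum_{i<m}\bar P^i$ are at least some $\kappa>0$. Let $\sigma$ repeat the following \emph{cycle} until time $n_0$, at which it is cut off.
\begin{itemize}
\item \emph{Scramble.} Draw $i$ uniformly from $\{0,\dots,m-1\}$, and play $i$ uniformly random actions.
\item \emph{Trial.} Follow $\sigma^*$ from its beginning, until the word of this trial first fails to survive.
\end{itemize}
Given the history before a cycle, the scramble ends in $x^*$ with probability at least $\kappa$. So the cycle is the last one with probability at least $\kappa\beta$. The expected number of cycles is therefore at most $B/(\kappa\delta)$.

The log-likelihood ratio of $p_\mu$ to $q_\lambda$ is the sum of the conditional log-likelihood ratios of the scrambles and the trials. Those of the scrambles have non-negative means, and we discard them.

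Condition on the past at the start of a trial. Let $p'\in\cP_\theta$ and $q'_\lambda\in\cP_\lambda$ be the conditional environments. Let $v$ be the word of the trial, and let $v^-$ be $v$ without its last letter. Then $v^-$ survives, and $q'_\lambda(v)\le q'_\lambda(v^-)\le c_\lambda q_\lambda(v^-)$. Hence
\[
\sum_\lambda\rho(\lambda)\log\frac{p'(v)}{q_\lambda'(v)}\ge\gamma(|v|-1)-2B-\log\frac{\bar p(v^-)}{p'(v)} .
\]
This also holds when $v^-$ is empty. Each word consistent with $\sigma^*$ has $|\cY|$ consistent one-letter extensions, and $\bar p\le\sum_xp_x$. Summing over the consistent words $u$ of length less than $n_0$,
\[
E\Big[\frac{\bar p(v^-)}{p'(v)}\Big]\le|\cY|\sum_u\sum_xp_x(u)\le nm|\cY| .
\]
By Jensen's inequality, the trial contributes at least $\gamma(E|v|-1)-2B-\log(nm|\cY|)$. Each scramble takes at most $m-1$ steps. Summing over the cycles,
\[
\sum_\lambda\rho(\lambda)D_\sigma(p_\mu\|q_\lambda)\ge\gamma n_0-\frac B{\kappa\delta}\big(\gamma m+2B+\log(nm|\cY|)\big).
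\]
Since $\gamma=g(\rho)-\delta\le B\le A$ and $\delta=A/\sqrt n$, this proves \eqref{eq:scalar}.

\emph{Step 3: one design for all alternatives.}
The left side of \eqref{eq:scalar} is finite and bilinear in $(\sigma,\rho)$. Apply the minimax theorem to each finite subset of $F$, and then use the compactness of $\Sigma_{n_0}$. This gives one $\sigma\in\Sigma_{n_0}$ with $D_\sigma(p_\mu\|q_\lambda)\ge n_0g_*-C_1A\sqrt n$ for all $\lambda\in F$. By forgetfulness,
\begin{equation}\label{eq:all}
D_\sigma(p_\mu\|q)\ge n_0g_*-C_1A\sqrt n-B\qquad\text{for all }q\in\cP_\lambda,\ \lambda\in F.
\end{equation}

\emph{Step 4: one design for all initial states.}
Draw $i$ uniformly from $\{0,\dots,k-1\}$. Play $i$ uniformly random actions, then play $\sigma$, and pad to length $n$. Retain only the word produced by $\sigma$.

Since $\bar P$ is irreducible, the sums $\sum_{i<k}(\bar P^i-\mathbf1\mu)$ are bounded in $k$, and $\mu>0$. So under any $p\in\cP_\theta$, the retained word has law $\sigma p_{\mu'}$ with $\mu'\ge(1-\alpha)\mu$, where $\alpha=\min\{1,C_2/k\}$. Under any $q\in\cP_\lambda$, it has law $\sigma q'$ for some $q'\in\cP_\lambda$. Data processing, \eqref{eq:mix} and \eqref{eq:all} give
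\[
D_n(\theta,F)\ge(1-\alpha)\big(n_0g_*-C_1A\sqrt n-B\big)-\log2\ge ng_*-CA\sqrt n ,
\]
where the last step uses $g_*\le B\le A$.
\end{IEEEproof}

\subsection{Completing the Proof of Proposition \ref{prop:dual}}
By \eqref{eq:weak}, we may assume that $R^*(\theta)<\infty$. Given $\delta>0$, Lemma \ref{lem:finite} provides a finite $F\subset\cF$ with $R^*(\theta,F)\le R^*(\theta)+\delta$. Let $F'$ consist of those $\lambda\in F$ for which $q_\lambda(z)>0$ at every possible letter $z$.

Let $\lambda\in F\setminus F'$. By forgetfulness, some possible letter never occurs in any environment of $\cP_\lambda$. From any state of $\theta$, this letter occurs with positive probability within $m$ uniformly random actions, where $m$ is the number of states. So $\varphi_\sigma(\lambda)=\infty$ for every design that begins with $m$ such actions. It follows that $F'\neq\emptyset$ and that $D_{n+m}(\theta,F)\ge D_n(\theta,F')$.

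Lemma \ref{lem:key} applies to the finite set $F'$ with some fixed $B$. Letting $n\to\infty$ gives $\inf_\rho g(\rho)\le R^*(\theta,F)\le R^*(\theta)+\delta$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:comp}}\label{app:comp}
Let $\theta_1,\dots,\theta_J$ be the restrictions of $\theta$ to the closed communicating classes of $\bar P$. Let $\theta'$ be its restriction to their union. All of them are tested against $\Alt(\theta)$. We claim that
\begin{equation}\label{eq:classes}
R^*(\theta)=\min_jR^*(\theta_j).
\end{equation}
The inequality ``$\le$'' holds because $\cP_{\theta_j}\subset\cP_\theta$.

For the converse, form the problem in which all $\theta_j$ have one answer and all of $\Alt(\theta)$ have another. Each environment of $\theta'$ is a mixture of environments of the $\theta_j$. So the policy $\pi^\star(1/\epsilon)$ for this problem has error probability at most $\epsilon$ under $\theta'$ as well, and $T_{\theta'}\le\max_jT_{\theta_j}$. Propositions \ref{prop:lower} and \ref{prop:upper} give $R^*(\theta')\ge\min_jR^*(\theta_j)$.

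After $k$ uniformly random actions, the state lies in a closed class with probability at least $1-\alpha_k$, where $\alpha_k\to0$ does not depend on the initial state. Data processing and \eqref{eq:mix} give $D_{n+k}(\theta)\ge(1-\alpha_k)D_n(\theta')-\log2$. Dividing by $n$, and letting $n\to\infty$ and then $k\to\infty$, proves \eqref{eq:classes}.

The algorithm runs two enumerations in parallel.

\emph{Lower bounds.} For rational $\sigma$ and $e^f$, condition \eqref{eq:bet} is a sentence in the first-order theory of the real field, which is decidable \cite{Tarski}. So the rational bets on $h(\theta)$ can be listed. Their rates are computable numbers with supremum $R^*(\theta)$.

\emph{Upper bounds.} The points of $\cF$ with algebraic coordinates are dense in $\cF$, and they can be listed. List the numbers $V_n(\rho)/n$ for the systems $\theta_j$, for all $n$ and all $\rho$ with rational weights on such points. Each is a computable number or is detectably infinite. When finite, $V_n(\rho)$ is continuous in the weights on the support of $\rho$. By Proposition \ref{prop:dual} and \eqref{eq:classes}, the infimum of the list is $R^*(\theta)$.

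Apply $x\mapsto x/(1+x)$ to both lists, and halt when the bounds are close enough. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:arms}}\label{app:arms}
\subsection{Smoothing the Alternatives}
Let $s>0$ be small, uniformly in $\lambda$. To each $\lambda\in\Alt(\theta)$, with matrices $(P_j,O_j)$, we associate $\lambda'\in\Alt(\theta)$ such that
\begin{equation}\label{eq:smooth}
P_j'\ge(1-s)P_j,\qquad O_j'\ge(1-s)O_j,\qquad\text{all entries of }P_j',O_j'\text{ are at least }c_0s^3,
\end{equation}
where $c_0>0$ is a constant.

In the odd arm problem, mix every row of every matrix with the uniform distribution, with weight $s$. This map is injective, so it preserves the odd arm.

In the best arm problem, let $\mu_j$ be the stationary law of $P_j$, and let $u$ be uniform on $\mathcal S$. Fix positive distributions $e^+$ and $e^-$ on $\mathcal O$ such that the mean reward under $e^+$ exceeds that under $e^-$ by some $\Delta>0$. Let $e_j=e^+$ for the best arm of $\lambda$, and $e_j=e^-$ for the others. Put
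\[
\nu_j=(1-s^2)\mu_j+s^2u,\qquad P_j'=(1-s)P_j+s\mathbf1\nu_j,\qquad O_j'=(1-s)O_j+s\mathbf1e_j.
\]
The stationary law of $P_j'$ is $s\sum_{i\ge0}(1-s)^i\nu_jP_j^i$, which is within $s^2$ of $\mu_j$ in total variation. So the best arm of $\lambda$ leads under $\lambda'$ by at least $s\Delta-O(s^2)>0$.

By \eqref{eq:smooth}, $\lambda'$ is forgetful with $c_{\lambda'}=(c_0s^3)^{-K}$. Also $\lambda'\to\lambda$ as $s\downarrow0$. This verifies Assumption \ref{ass}.

Now take $s=1/n$ with $n$ large, and let $F$ be the set of all $\lambda'$. Since $M_{\lambda'}\ge(1-s)^{K+1}M_\lambda$, we have $\varphi_\sigma(\lambda')\le\varphi_\sigma(\lambda)+2(K+1)$ for $\sigma\in\Sigma_n$. So $D_n(\theta,F)\le D_n(\theta)+2(K+1)$. By \eqref{eq:smooth}, Lemma \ref{lem:key} applies to $F$ with $B=O(\log n)$. Together with \eqref{eq:weak}, it gives the stated upper bound for large $n$. Since $R^*(\theta)\leq B<\infty$, small $n$ are covered by enlarging $C_\theta$.

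\subsection{Positivity}
Suppose that $R^*(\theta)=0$. By Remark \ref{rem:pos}, some $p\in\cP_\theta$ is a limit of environments of alternatives $\lambda_i$. Pass to a subsequence along which $h(\lambda_i)$ is constant, and the matrices and initial laws converge. The limit model generates $p$.

Fix an arm. Let $(P,O)$ be its limiting matrices, and let $\nu$ be the Ces\`aro limit of its state laws in the limit model. Let $J_d$ be the stationary joint law, under $\theta$, of two of its symbols at distance $d$. Averaging over time gives
\[
O^{\mathsf T}\mathrm{diag}(\nu)P^dO=J_d\qquad\text{for all }d\ge1.
\]
Since $J_1$ has rank $|\mathcal S|$, we have $\nu>0$, and $O$ has full row rank. Since $J_d$ tends to a matrix of rank one, so does $P^d$. Thus $\nu$ is the only stationary law of $P$, and the stationary laws of this arm under $\lambda_i$ converge to $\nu$.

Consequently, for every arm, the mean reward and the matrix $J_1$ under $\lambda_i$ converge to their values under $\theta$. In either problem, this contradicts $h(\lambda_i)\ne h(\theta)$. \hfill$\blacksquare$

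\section{Proof of Theorem \ref{thm:undec}}\label{app:undec}
A probabilistic automaton has a finite input alphabet $\Gamma$, finitely many states, a rational TPM for each input symbol, an initial state, and a set of accepting states. Let $\mathrm{acc}(u)$ be the probability that it is in an accepting state after reading $u\in\Gamma^*$. We use the following result \cite{CL,MHC}. For each fixed rational $\delta\in(0,1/2)$, no algorithm distinguishes the automata with $\mathrm{acc}(u)>1-\delta$ for some $u$ from those with $\mathrm{acc}(u)\le\delta$ for all $u$.

Fix a rational $\delta\in(0,1/4)$ with $1/4-\delta>3\delta C^2$, and take an automaton of one of the two kinds. The sensors are $\mathsf a$ and $\mathsf b$, and $\cY$ is the disjoint union of $\Gamma$ and $\{\#,0,1,\bot\}$. Choose an integer $J$ such that $H\coloneqq J\log2$ satisfies $\delta H\ge\log(3|\cY|)$.

\subsection{The Two Systems}
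Under $\theta$, an input $\alpha_t$ is drawn independently at each time. It equals $\#$ with probability $1-\delta$, and is otherwise uniform on $\Gamma$. The automaton reads $\alpha_t$ and moves to a state $s_t$, where $\#$ resets it to its initial state. Let $\beta_t=1$ if $s_{t-1}$ is accepting, and $\beta_t=0$ otherwise. The hidden state is $(\beta_t,\alpha_t,s_t)$. Sensor $\mathsf a$ shows $\alpha_t$, and sensor $\mathsf b$ shows $\beta_t$.

Two inputs $\#$ lead from every hidden state to one fixed hidden state, which has a self-loop. We keep only the states reachable from it, and so obtain an ergodic chain.

Under $\lambda$, the chain moves to a uniformly chosen successor in the table below. This chain is ergodic. In the new state, the chosen sensor shows each $y\ne\bot$ with probability $\omega/|\cY|$, where $\omega$ is the weight in the table. It shows $\bot$ with the remaining probability.
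\[
\begin{array}{c|c|c|c}
\text{state}&\text{successors}&\text{weight under }\mathsf a&\text{weight under }\mathsf b\\\hline
1&1,3&2^{-J}&0\\
2&2,4,5&1&0\\
3&1,2,3&0&1\\
4&1,2,3&0&\mathbb I_{\{y=0\}}\\
5&1,2,5&0&2^{-J}
\end{array}
\]

\subsection{The Evidence in a Word}
Let $w\in W_n$ contain no $\bot$. Split it into \emph{episodes}, each consisting of a maximal run of $k$ uses of $\mathsf a$ followed by a maximal run of $l$ uses of $\mathsf b$. The first episode may have $k=0$, and the last may have $l=0$. Let $G(w)$ be the sum of $\min\{k,l\}$ over the episodes whose first $\mathsf b$-observation is $1$.

In an episode with $k,l\ge1$, a state path of positive weight has one of three forms.
\begin{itemize}
\item The path $1^k3^l$ pays the factor $2^{-J}$ exactly $k$ times.
\item The path $2^k5^l$ pays it exactly $l$ times.
\item The path $2^k\,4\,3^{l-1}$ never pays it, but requires the first $\mathsf b$-observation to be $0$.
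\end{itemize}
The choices in different episodes are unconstrained, and an episode with $k=0$ or $l=0$ can be passed for free. So, for the words that are possible under $\theta$, the least number of payments is $G(w)$. Therefore $q(w)\le e^{-HG(w)}$ for all $q\in\cP_\lambda$. The environment $q_0$ with uniform initial law satisfies $q_0(w)\ge\frac15(3|\cY|)^{-n}e^{-HG(w)}$.

For $p\in\cP_\theta$ and any design, $-n\log|\cY|\le E[\log p(w)]\le0$. By the choice of $H$,
\begin{equation}\label{eq:G}
H\,E[G]-\delta Hn\le\min_{q\in\cP_\lambda}D_\sigma(p\|q)\le H\,E[G]+\delta Hn+\log5 .
\end{equation}
In particular, $R^*(\theta)<\infty$. Also $R^*(\theta)>0$, because $\lambda$ shows $\bot$ with probability at least $1/|\cY|$ at each step, while $\theta$ never does.

\subsection{The Two Cases}
Suppose that $\mathrm{acc}(u)\le\delta$ for all $u$, and fix any design and initial law. Each episode contributes at most its $k$, and only if its first $\mathsf b$-observation is $1$. If its $\mathsf a$-run shows a $\#$, then given the history, that observation is $1$ with probability $\mathrm{acc}(u)\le\delta$, where $u$ is the input since the last $\#$. The runs are disjoint, so these episodes contribute at most $\delta n$ in expectation. In the other episodes, every input of the $\mathsf a$-run lies in $\Gamma$. The expected number of such inputs is at most $\delta n$. Thus $E[G]\le2\delta n$, and \eqref{eq:G} with Lemma \ref{lem:bets} gives
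\[
R^*(\theta)\le3\delta H.
\]

Suppose instead that $\mathrm{acc}(u)>1-\delta$ for some $u$. Repeat the following episode: use $\mathsf a$ for $k$ steps, continue with $\mathsf a$ until a fresh occurrence of $\#u$ is complete, and then use $\mathsf b$ for $k$ steps. The episode lengths are iid with mean $2k+m_u$, where $m_u<\infty$ does not depend on $k$. Each complete episode contributes $k$ with conditional probability at least $1/2$. Wald's identity gives
\[
E[G]\ge\frac{n\,k/2}{2k+m_u}-k
\]
from every initial law. Letting $n\to\infty$ and then $k\to\infty$ in \eqref{eq:G}, we get
\[
R^*(\theta)\ge(1/4-\delta)H.
\]

The two bounds differ by a factor larger than $C^2$. An approximation within the factor $C$ would therefore distinguish the two kinds of automata, which is impossible. \hfill$\blacksquare$

\end{document}
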